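\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\id}{id}

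\begin{document}

\title{General structure of symmetric parabolic geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study regular parabolic geometries with a symmetry at each point, assuming nothing about the dependence of the symmetry on the point. We prove that every such geometry is locally a correspondence space over a locally homogeneous geometry, the fibres being the nullity leaves of the curvature. If the symmetries are global, the automorphism group has an open dense orbit and is transitive on the set of leaves. If moreover the nullity is trivial, the symmetries are unique and form a smooth involutive system. The fibres cannot be dispensed with: for a simple model algebra, symmetries force local homogeneity exactly when the parabolic subalgebra is maximal. We also give a normal symmetric geometry of dimension four which is not locally homogeneous.
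\end{abstract}

\maketitle

\section{Introduction}

This section sets up the notation and reviews earlier work on symmetries. Our starting point is the theorem of Gregorovi\v c \cite[Theorem 2.7]{G} that a regular parabolic geometry is homogeneous if it carries a system of symmetries which is smooth, involutive and invariant under its own members. In the second section we drop all three conditions and also allow the symmetries to be local. We prove that the geometry is still locally homogeneous transversally to the nullity of its curvature (Theorem \ref{local}). For global symmetries we describe the orbits, characterize homogeneity, and show that the three conditions hold automatically when the nullity is trivial (Theorem \ref{global}). These results cover all types of parabolic geometries and do not need normality. In the third section we determine the simple types for which symmetries force local homogeneity (Theorem \ref{sharp}). The last section shows that local homogeneity can fail for normal geometries too.

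\subsection{Cartan connections}

Let $(\pi:\cP\to M,\omega)$ be a smooth Cartan geometry of type $(L,P)$, see \cite[1.5]{CS}. The manifold $M$ is always connected. For $X\in\fl$ we write $D_X$ for the derivative along $\omega^{-1}(X)$ and $\Fl^X_t$ for its flow, and we put $\exp_u(X)=\Fl^X_1(u)$. The curvature function $\kappa:\cP\to\bigwedge^2\fl^*\otimes\fl$ vanishes on insertion of elements of $\fp$, and
\begin{equation}\label{comm}
[D_X,D_Y]=D_{[X,Y]-\kappa(X,Y)},\qquad \Fl^X_t(up)=\Fl^{\Ad(p)X}_t(u)\,p\quad(p\in P).
\end{equation}
The Jacobi identity gives the Bianchi identity
\begin{equation}\label{bianchi}
\sum_{\rm cycl}\big(D_X\kappa(Y,Z)+[X,\kappa(Y,Z)]+\kappa(X,[Y,Z])-\kappa(X,\kappa(Y,Z))\big)=0.
\end{equation}

Following the usual approach to local automorphisms, cf.\ \cite{Pe}, we collect all derivatives of the curvature in the sequence
\[\Phi=(D^r\kappa)_{r\ge0},\qquad D^r\kappa(Y_1,\dots,Y_r)=D_{Y_1}\cdots D_{Y_r}\kappa .\]
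Each $D^r\kappa$ has values in a tensor space over $\fl$. Thus the whole of $L$ and $\fl$, and all automorphisms of $\fl$, act on the values of $\Phi$. We denote these actions by a dot. We have $\Phi(up)=p^{-1}\cdot\Phi(u)$ for $p\in P$, and local automorphisms preserve $\Phi$. Put
\begin{align*}
\ff(u)&=\{X\in\fl: D_X\Phi(u)=0\},\\
\fq(u)&=\{X\in\fl: \kappa(X,\cdot)\text{ vanishes to infinite order at }u\}.
\end{align*}
Both spaces are defined by contractions of the tensors $D^r\kappa(u)$. So they depend equivariantly on $\Phi(u)$ alone, and they are preserved by every automorphism of $\fl$ fixing $\Phi(u)$. The space $\ff(u)\cap\fp$ is the annihilator of $\Phi(u)$ in $\fp$, hence
\begin{equation}\label{fiso}
[\ff(u)\cap\fp,\ff(u)]\subset\ff(u).
\end{equation}

A \emph{Killing field} is a local vector field $\xi$ on $\cP$ preserving $\omega$. Its \emph{value} at $u$ is $\omega(\xi(u))$. The value lies in $\ff(u)$ and determines the germ of $\xi$. If two Killing fields have values $Y,Y'$, their bracket has value $\kappa(u)(Y,Y')-[Y,Y']$. We will use four known results.

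\begin{prop}[Cartan, see {\cite[Chapters 8, 14]{O}}]\label{cartan}
If all the maps $(\kappa,D\kappa,\dots,D^r\kappa)$ have constant rank, then every element of $\ff(u)$ is the value of a Killing field defined near $u$.
\end{prop}

\begin{prop}[{\cite[Theorem I.3.2]{Ko}, \cite[1.5.11]{CS}}]\label{proper}
The automorphisms form a Lie group, which acts freely and properly on $\cP$.
\end{prop}

If $P\subset Q\subset L$ are closed subgroups, a geometry $(\cP'\to N,\omega)$ of type $(L,Q)$ defines the geometry $(\cP'\to\cP'/P,\omega)$ of type $(L,P)$, called its \emph{correspondence space}.

\begin{prop}[{\cite{C}, \cite[1.5.14]{CS}}]\label{twistor}
If $\kappa(X,\cdot)=0$ on $\cP$ for all $X$ in the Lie algebra of $Q$, then each point of $M$ has a neighbourhood isomorphic to an open subset of the correspondence space of a geometry of type $(L,Q)$.
\end{prop}

The \emph{orbit} of a point under a family of vector fields is the set of points joined to it by finitely many segments of flow lines.

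\begin{prop}[\cite{Su}]\label{suss}
Each orbit is a connected immersed submanifold to which the fields are tangent. If the family is bracket generating, the orbits are the connected components.
\end{prop}

By uniqueness for ordinary differential equations, an integral curve of a smooth time-dependent linear combination of the fields also stays in one orbit.

\subsection{Parabolic geometries}

From now on $\fl=\bigoplus\fl_i$ is a graded real semisimple Lie algebra as in \cite[3.1]{CS}, with grading element $E$, filtration $\fl^i=\bigoplus_{j\ge i}\fl_j$ and Killing form $\langle\,,\rangle$. We have $\fp=\fl^0$, $\fp_+=\fl^1$ and $P=L_0\ltimes\exp(\fp_+)$. We make the usual effectivity assumptions: $\fp$ contains no simple ideal of $\fl$, and $P$ acts faithfully on $\fl$. The geometry is \emph{regular} if $\kappa(\fl^i,\fl^j)\subset\fl^{i+j+1}$ for $i,j<0$. As $\fl_{-1}$ generates the negative part of $\fl$, the distribution $T^{-1}M=\pi_*\omega^{-1}(\fl^{-1})$ is then bracket generating.

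Choose a minimal parabolic subalgebra $\fb=\mathfrak m\oplus\fa\oplus\fn\subset\fp$ with $E\in\fa$, see \cite[3.2.9]{CS}, and let $B\subset P$ be the connected subgroup with Lie algebra $\fb$. We denote restricted root spaces by $\fl_\gamma$. Let $\Sigma$ be the set of simple restricted roots $\alpha$ with $\alpha(E)=1$; the other simple roots vanish on $E$. The subalgebra $\fp$ is maximal if and only if $|\Sigma|=1$. The spaces $\fl_{-\alpha}$, $\alpha\in\Sigma$, generate the $\fl_0$-module $\fl_{-1}$. Hence \eqref{comm} and Proposition \ref{suss} give the following.

\begin{lemma}\label{chain}
In a regular geometry, any two points of a connected component of $\cP$ are joined by finitely many segments of flow lines of fields $\omega^{-1}(X)$, where $X\in\fp$ or $X\in\fl_{-\alpha}$ for some $\alpha\in\Sigma$.
\end{lemma}

For $\alpha\in\Sigma$ put $\fd=\fl_{-\alpha}\oplus\fb$, and let $\fn^\alpha$ be the sum of the positive root spaces other than $\fl_\alpha$ and $\fl_{2\alpha}$. Since $\alpha$ is simple, $[\fn,\fl_{-\alpha}]\subset\fb$ and $[\fd,\fn^\alpha]\subset\fn^\alpha$. So $\fd$ is a $B$-module, and $B$ acts on $\fd/\fb\cong\fl_{-\alpha}$ by similarities of a Euclidean norm:
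\begin{equation}\label{chi}
|\Ad(b^{-1})X \bmod\fb|=\chi(b)\,|X|,\qquad X\in\fl_{-\alpha}.
\end{equation}
The derivative of the character $\chi$ is $\alpha$ on $\fa$ and zero on $\mathfrak m\oplus\fn$.

\subsection{Parabolic geometries with symmetries}

The next definition is due to Zalabov\'a, see \cite{Z1,Z2}.

\begin{definition}
A \emph{(local) symmetry} at $x\in M$ is a (local) automorphism which fixes $x$ and acts as $-\id$ on $T^{-1}_xM$. The geometry is \emph{(locally) symmetric} if every point admits a (local) symmetry.
\end{definition}

Let $\theta$ be the automorphism of $\fl$ equal to $(-1)^i$ on $\fl_i$. If a local symmetry exists, then $\theta=\Ad(s)$ for a unique $s\in L_0$. A local automorphism $\sigma$ is a symmetry at $\pi(u)$ exactly when $\sigma(u)\in us\exp(\fp_+)$.

In \cite{G}, a choice of symmetries $S_x$ is called an \emph{involutive smooth system} if $(x,y)\mapsto S_xy$ is smooth, $S_x^2=\id$, and $S_xS_y=S_{S_xy}S_x$. Then $M$ is a reflexion space in the sense of Loos \cite{Lo}. The theorem quoted above says that in the regular case the group generated by the $S_x$ is transitive, so that the geometry is an extension of a homogeneous reflexion space. For $|1|$-graded geometries this was proved in \cite{Z2}.

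Without a smooth system, Gregorovi\v c and Zalabov\'a obtained the following results for normal geometries with $\fl$ simple. Non-flat symmetric conformal and CR geometries are homogeneous \cite{GZ1,GZ4}. More generally, suppose that a component of the harmonic curvature vanishes nowhere and satisfies an algebraic condition, prolongation rigidity outside the $1$-eigenspace of $s$. Then the system of symmetries is unique and smooth \cite[Theorem 1.3]{GZ3}, and \cite[Section 5]{GZ3} derives (local) homogeneity for such types. This is the closest earlier work. It does not apply to the types that lack this rigidity.

On the other hand, symmetric geometries need not be homogeneous, whether they are flat \cite{Z2} or not \cite{GZ2}. These examples are open subsets of homogeneous geometries, so they leave open whether symmetries imply \emph{local} homogeneity. We show that they do not, and we find what they imply instead. Correspondence spaces appear in \cite{GZ3} as a source of non-homogeneous examples with generalized symmetries. For the symmetries considered here, they turn out to be the only source of local inhomogeneity.

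\section{General structure of parabolic geometries with symmetries}

In this section the geometry is regular and locally symmetric. We treat two cases together.
\begin{itemize}
\item In the \emph{local case}, $\fg(u)\subset\fl$ is the space of values at $u$ of all Killing fields defined near $u$.
\item In the \emph{global case}, we are given a closed group $G$ of automorphisms which contains a symmetry at every point, and $\fg(u)$ is the space of values at $u$ of the Lie algebra of $G$.
\end{itemize}
The global case is a special instance of the local one, with a possibly smaller $\fg(u)$. In both cases $\fg(u)\subset\ff(u)$.

A category argument will produce Killing fields at generic points. The difficulty is that the symmetries may diverge as we approach other points. We shall see that along a simple root direction this can be an obstacle only if the direction lies in $\fq(u)$.

\begin{lemma}\label{null}
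The space $\fq(u)$ is a subalgebra containing $\fp$, hence it is parabolic or equal to $\fl$. Moreover:
\begin{enumerate}
\item if $X\in\fq(u)$, then $D_X\Phi(u)=-X\cdot\Phi(u)$;
\item if $X\in\fl$ and $X\cdot\Phi(u)=0$, then $X\in\fq(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\approx$ for equality up to functions vanishing to infinite order at $u$. For $X\in\fq(u)$, the identity \eqref{bianchi} reduces to $D_X\kappa+X\cdot\kappa\approx0$. Inserting $Y\in\fq(u)$ gives $\kappa([X,Y],\cdot)\approx0$, so $\fq(u)$ is a subalgebra. By \eqref{comm}, $D_XD_Y\approx D_YD_X+D_{[X,Y]}$ for every $Y\in\fl$. Induction gives $D_X(D^r\kappa)+X\cdot D^r\kappa\approx0$ for all $r$, which proves (1). In (2), $X$ normalizes $\fq(u)$, and parabolic subalgebras are self-normalizing.
\end{proof}

Differentiating a smooth family of symmetries is a classical way to get Killing fields, cf.\ \cite{Lo,Z2,G}. Here is a version that needs no smoothness.

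\begin{lemma}\label{baire}
Let $\cX\subset\cP$ be an immersed submanifold and let $\mathfrak v\subset\fl^{-1}$ be a subspace such that the fields $\omega^{-1}(X)$, $X\in\mathfrak v$, are tangent to $\cX$. Then $\mathfrak v\subset\fg(u)+\fp$ for all $u$ in a dense subset of $\cX$. In the global case, the inclusion holds at every $u\in\cX$ for which all points near $\pi(u)$ admit symmetries in a fixed compact subset of $G$.
\end{lemma}

\begin{proof}
Let $C$ be the closure of a non-empty relatively compact open subset of $\cX$. Put $P_n=\{s\exp Z: Z\in\fp_+,\ |Z|\le n\}$.

In the global case, let $F_n$ be the set of $u\in C$ such that $\sigma(u)\in uP_n$ for some $\sigma\in G$. It is closed by Proposition \ref{proper}. In the local case, choose $\delta_n\to0$ such that $\exp_v$ embeds the ball of radius $\delta_n$ for all $v\in C\cup CP_n$. Let $F_n$ be the set of $u\in C$ such that $\exp_u^*\omega=\exp_{up}^*\omega$ on this ball for some $p\in P_n$. Then $\sigma=\exp_{up}\circ\exp_u^{-1}$ preserves $\omega$, and $F_n$ is again closed.

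The sets $F_n$ cover $C$. By Baire's theorem, one of them has an interior point in $\cX$. Under the last hypothesis of the lemma, the given point is interior to some $F_n$ for a suitable $C$. It remains to prove the inclusion at any interior point $u$ of $F_n$.

Let $X\in\mathfrak v$, $t_j\to0^+$ and $u_j=\Fl^X_{t_j}(u)\in F_n$. Take the corresponding $\sigma_j$ and $p_j\in P_n$, so that $\sigma_j(u_j)=u_jp_j$. After passing to a subsequence, $p_j\to p$ and $\sigma_j\to\sigma$ with $\sigma(u)=up$. The maps $\tau_j=\sigma^{-1}\sigma_j$ preserve $\omega$ on a fixed neighbourhood of $u$ and tend to the identity.

We claim that for large $j$ the point $\tau_j(u)$ is the image of $u$ under the time one flow $\psi_j$ of a Killing field $\xi_j$ with value in $\fg(u)$, where $\xi_j\to0$. In the global case this holds because $\tau_j\to\id$ in $G$. In the local case we argue as in the closed subgroup theorem. The Killing germs at $u$ form a finite-dimensional space, so they are defined on a common neighbourhood. Choose a complement $\mathfrak c$ to $\fg(u)$ in $\fl$ and write $\tau_j(u)=\psi_j(\exp_uY_j)$ with $Y_j\in\mathfrak c$ and $(\xi_j,Y_j)\to0$. The maps
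\[h_Y=\exp_{\exp_uY}\circ\exp_u^{-1}\]
depend smoothly on $Y$, and $h_0=\id$. On a fixed neighbourhood of $u$ the map $h_{Y_j}$ equals $\psi_j^{-1}\tau_j$, so it preserves $\omega$. If $Y_j\ne0$ infinitely often, we may assume $Y_j/|Y_j|\to Y$. Then the derivative of $h$ at $0$ in the direction $Y$ is a Killing field with value $0\neq Y\in\mathfrak c$, a contradiction. This proves the claim.

Now compute $\tau_j(u_j)$ in two ways, using \eqref{comm}:
\[\Fl^X_{t_j}(\tau_j(u))=\tau_j(u_j)=\Fl_{t_j}^{\Ad(p^{-1})X}(u)\,p^{-1}p_j .\]
Let $x=\pi(u)$ and let $\bar X\in T_xM$ be the projection of $\omega^{-1}(X)(u)$. As $\Ad(p^{-1})X\equiv-X$ modulo $\fp$, in a chart we get $\pi(\tau_j(u))=x-2t_j\bar X+o(t_j)$. By the claim, these points lie on the local orbit through $x$, a submanifold whose tangent space corresponds to $(\fg(u)+\fp)/\fp$. Hence $X\in\fg(u)+\fp$.
\end{proof}

\begin{lemma}\label{dense}
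If $\fl^{-1}\subset\fg(u)+\fp$, then $\fg(u)+\fp=\fl$. The set $\Delta\subset M$ of points over which $\fg(u)+\fp\ne\fl$ is closed and nowhere dense.
\end{lemma}

\begin{proof}
The space $\fg(u)$ is closed under $(Y,Y')\mapsto[Y,Y']-\kappa(u)(Y,Y')$. By regularity, this operation induces the bracket of $\fl$ on leading terms of negative degree, and $\fl_{-1}$ generates the negative part. This gives the first claim. The condition $\fg(u)+\fp=\fl$ is open and $P$-invariant, so the second claim follows from Lemma \ref{baire} with $\cX=\cP$.
\end{proof}

The next lemma replaces involutivity.

\begin{lemma}\label{frame}
For every $u\in\cP$ there is $u'\in u\exp(\fp_+)$ such that $\theta$ fixes $\Phi(u')$ and preserves $\fg(u')$.
\end{lemma}

\begin{proof}
Let $\sigma(u)=up$ for a symmetry $\sigma$, taken from $G$ in the global case. Then $\Ad(p)$ fixes $\Phi(u)$ and preserves $\fg(u)$. So does its semisimple part $g$. The Jordan decomposition takes place in the algebraic group generated by $\theta$ and $\exp(\ad\fp_+)$, so $g$ is an involution of the form $e^{\ad Z}\theta$ with $Z\in\fp_+$. From $g^2=\id$ we get $\theta Z=-Z$, hence $g=e^{\ad Z/2}\,\theta\, e^{-\ad Z/2}$. Take $u'=u\exp(Z/2)$.
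\end{proof}

We now fix $\alpha\in\Sigma$.

\begin{definition}
A point $u_0\in\cP$ is \emph{$\alpha$-adapted} if $\theta$ fixes $\Phi(u_0)$, if $\fl_{-\alpha}\not\subset\fq(u_0)$, and if there is a subspace $\fe\subset\fg(u_0)$ with $\fd=\fe\oplus\fb$ on which $\theta=-\id$.
\end{definition}

For such a point we fix $\fe$ and write $\Phi_0=\Phi(u_0)$ and $\ff_0=\ff(u_0)$. Every element of $\fe$ lies in $\fl_{-\alpha}+\fp_+$. The main estimate comes from a generalized Wronskian of the curvature.

\begin{lemma}\label{wronski}
Let $u_0$ be $\alpha$-adapted. There are a finite-dimensional normed $L$-module, a non-zero vector $e$ in it and an integer $w>0$ with the following properties.
\begin{enumerate}
\item The vector $e$ is annihilated by $\fe$ and by $\ff_0\cap\fn$.
\item For every compact set $C\subset\cP$ there is a constant $c$ such that
\[|b\cdot e|\le c\,\chi(b)^{-w}\]
whenever $v\in C$, $b\in B$ and $\Phi(vb)=\Phi_0$.
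\end{enumerate}
\end{lemma}

\begin{proof}
Some $A\in\fe$ is not in $\fq(u_0)$. By Lemma \ref{null}(2) there is $r$ such that $\varphi=D^r\kappa$ satisfies $A\cdot\varphi(u_0)\ne0$. Let $V$ be the $L$-module in which $\varphi$ has values. On $V$-valued functions define $\nabla_Y\psi=D_Y\psi+Y\cdot\psi$. Equivariance and \eqref{comm} give
\begin{gather}
\nabla_Y\varphi=0,\qquad[\nabla_Y,\nabla_{Y'}]=\nabla_{[Y,Y']}\qquad(Y\in\fb,\ Y'\in\fl),\label{nab1}\\
b\cdot(\nabla_{Y_1}\cdots\nabla_{Y_j}\varphi)(vb)=(\nabla_{\Ad(b)Y_1}\cdots\nabla_{\Ad(b)Y_j}\varphi)(v)\qquad(b\in B).\label{nab2}
\end{gather}
Let $U_j(v)\subset V$ be the span of the vectors $(\nabla_{Y_1}\cdots\nabla_{Y_i}\varphi)(v)$ with $0\le i\le j$ and all letters $Y_k\in\fd$. It depends only on $\Phi(v)$, and $b\cdot U_j(vb)=U_j(v)$.

Suppose that a word of length $j$ has a letter in $\fb$. Moving this letter to the right by \eqref{nab1}, and using $[\fb,\fd]\subset\fd$, we see that its value lies in $U_{j-1}(v)$. So, modulo $U_{j-1}(v)$, the value of a word of length $j$ depends only on the classes of its letters in $\fd/\fb$. In particular, it suffices to take letters from $\fe$, or from $\fl_{-\alpha}$.

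Let $A_1,\dots,A_j\in\fe\subset\ff_0$. Expand $\nabla_{A_1}\cdots\nabla_{A_j}\varphi$. Every term containing a derivative vanishes at $u_0$, because its outermost derivative is applied to a component of $\Phi$ in a direction from $\ff_0$. Thus
\[(\nabla_{A_1}\cdots\nabla_{A_j}\varphi)(u_0)=A_1\cdots A_j\cdot\varphi(u_0).\]
Hence $U=\bigcup_jU_j(u_0)$ is the smallest $\fe$-invariant subspace containing $\varphi(u_0)$. It is also $\theta$-invariant. Elements of $\fe$ anticommute with $\theta$, so they have zero trace on $U$. For $k\in\ff_0\cap\fn$, the group $\exp(tk)\subset B$ fixes $\Phi_0$ and therefore preserves $U$. As $k$ is nilpotent, it has zero trace on $U$ as well. So (1) holds for any non-zero $e\in\bigwedge^dU\subset\bigwedge^dV$, where $d=\dim U$.

Choose words of lengths $j_1\le\dots\le j_d$, whose letters are unit vectors of $\fl_{-\alpha}$, such that their values $e_1,\dots,e_d$ at $u_0$ form a basis of $U$ and those with $j_i\le j$ span $U_j(u_0)$. Put
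\[e=e_1\wedge\dots\wedge e_d,\qquad w=j_1+\dots+j_d.\]
The vector $\varphi(u_0)$ is fixed by $\theta$, while $A\cdot\varphi(u_0)\neq0$ is reversed by $\theta$. Hence $d\ge2$ and $w>0$.

Suppose $\Phi(vb)=\Phi_0$. Then the chosen words have the same values $e_i$ at $vb$. By \eqref{chi} and \eqref{nab2},
\[b\cdot e_i\equiv\chi(b)^{-j_i}e_i'\pmod{U_{j_i-1}(v)},\]
where $e_i'$ is the value at $v$ of another word of length $j_i$ in unit vectors of $\fl_{-\alpha}$. The space $U_{j_i-1}(v)$ is spanned by the vectors $b\cdot e_k$ with $j_k<j_i$. Therefore
\[b\cdot e=\chi(b)^{-w}\,e_1'\wedge\dots\wedge e_d'.\]
The vectors $e_i'$ are bounded for $v\in C$, which proves (2).
\end{proof}

\begin{lemma}\label{iso}
If $u_0$ is $\alpha$-adapted, then $\ff_0\cap\fn\subset\fn^\alpha$.
\end{lemma}

\begin{proof}
Let $k\in\ff_0\cap\fn$ have components $k_\alpha\in\fl_\alpha$ and $k_{2\alpha}\in\fl_{2\alpha}$. For $X\in\fl_{-\alpha}$ take $A\in\fe\cap(X+\fp_+)$ and put $h=[k,A]$. Then $h\in\ff_0\cap\fb$ by \eqref{fiso}, and $h\cdot e=0$ by Lemma \ref{wronski}(1). Part (2) of that lemma, with $v=u_0$ and $b=\exp(th)$, shows that $\chi(\exp th)$ is bounded on $\mathbb R$. So $\alpha$ vanishes on the $\fa$-component of $h$. This component is $\langle k_\alpha,X\rangle H_\alpha$, where $H_\alpha$ is dual to $\alpha$. As $X$ is arbitrary, $k_\alpha=0$.

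It follows that $h\in\ff_0\cap\fn$, with $\fl_\alpha$-component $[k_{2\alpha},X]$. This component vanishes by what we have just proved. For $X\ne0$ the map $\ad X$ is injective on $\fl_{2\alpha}$, by the representation theory of $\mathfrak{sl}(2,\mathbb R)$. Hence $k_{2\alpha}=0$.
\end{proof}

Killing fields of a smooth geometry need not extend. We use the symmetries to overcome this.

\begin{lemma}\label{cross}
Let $u_0$ be $\alpha$-adapted and let $\cO$ be its orbit under the fields $\omega^{-1}(A)$, $A\in\fe$. Then $\Phi=\Phi_0$ on $\cO$. In the global case $\cO\subset G^0u_0$, where $G^0$ is the identity component of $G$.
\end{lemma}

\begin{proof}
In the global case, the flow line of $\omega^{-1}(A)$ through a point of $G^0u_0$ is an orbit of a one-parameter subgroup of $G$, and both claims follow. Consider the local case.

We first show that if $c$ is a flow line of $\omega^{-1}(A)$, $A\in\fe$, and $\Phi\circ c=\Phi_0$ on a non-degenerate interval, then $\Phi\circ c=\Phi_0$ everywhere. By continuity, and since we may replace $A$ by $-A$, it is enough to prolong the equality beyond the right end point $T$ of the interval. Let $v=c(T)$, and let $\sigma$ be a local symmetry with $\sigma(v)=vp$, where $p=s\exp k$ and $k\in\fp_+$. Both $p$ and $s$ fix $\Phi_0$, so $k$ annihilates $\Phi_0$. By Lemma \ref{iso}, $k$ lies in the subalgebra $\fu=\ff_0\cap\fn^\alpha$. This subalgebra is preserved by $\theta$ and, by \eqref{fiso}, also by $\ad A$. Therefore
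\[A':=-\Ad(p)A\in A+\fu .\]
For small $t\ge0$ we have $\sigma(c(T-t))=\Fl^{A'}_t(v)\,p$, and so $\Phi(\Fl^{A'}_t(v))=\Phi_0$. As $\fu$ is an ideal of $\mathbb RA+\fu$, the curve $n(t)=\exp(-tA)\exp(tA')$ lies in $\exp\fu\subset P$. The value of $\omega$ on the velocity of $c(T+t)n(t)$ is $A'$, so $\Fl^{A'}_t(v)=c(T+t)n(t)$. Since $\exp\fu$ fixes $\Phi_0$, we get $\Phi(c(T+t))=\Phi_0$, as required.

Call a point \emph{good} if it lies on a submanifold $\cR$ such that $\Phi=\Phi_0$ on $\cR$ and $\omega(T_v\cR)=\fg(u_0)$ for all $v\in\cR$. The point $u_0$ is good: take its local orbit under the Killing fields. Let $v\in\cR$ be good, let $A\in\fe$, and suppose that $\Fl^A_T(v)$ is defined. Shrink $\cR$ so that $\Fl^A_T$ is defined on it. The field $\omega^{-1}(A)$ is tangent to $\cR$. By the previous paragraph, $\Phi=\Phi_0$ along all its flow lines starting in $\cR$.

Along these lines the derivative of $\Fl^A_t$, expressed through $\omega$, is $e^{t\Lambda}$ with $\Lambda=\kappa(u_0)(A,\cdot)-\ad A$. It preserves $\fg(u_0)$ for small $t$ by tangency, hence for all $t$. So the submanifold $\Fl^A_T(\cR)$ shows that $\Fl^A_T(v)$ is good. Thus all points of $\cO$ are good.
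\end{proof}

We can now prove the basic dichotomy. The proof compares two lifts of a curve through their developments in $L$, a device used for holonomy sequences in \cite{FM}.

\begin{prop}\label{dich}
Let $\cY$ be an orbit of the fields $\omega^{-1}(X)$, $X\in\fl_{-\alpha}\cup\fb$. Then either $\fl_{-\alpha}\subset\fq(u)$ for all $u\in\cY$, or $\cY$ contains an $\alpha$-adapted point $u_0$ and $\Phi(\cY)\subset B\cdot\Phi(u_0)$. If the latter occurs in the global case, then also $\cY\subset G^0u_0B$.
\end{prop}

\begin{proof}
Suppose that the open set $\{u\in\cY:\fl_{-\alpha}\not\subset\fq(u)\}$ is non-empty. By Lemma \ref{baire} it contains a point $u_0$ with $\fl_{-\alpha}\subset\fg(u_0)+\fp$. These conditions are invariant under $\exp(\fp_+)\subset B$. So by Lemma \ref{frame} we may assume that $\theta$ fixes $\Phi(u_0)$ and preserves $\fg(u_0)$. For each $X$ in a basis of $\fl_{-\alpha}$ choose $Y\in\fg(u_0)\cap(X+\fp)$. The elements $\frac12(Y-\theta Y)$ span a subspace $\fe$ which makes $u_0$ $\alpha$-adapted.

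By Lemma \ref{cross}, it suffices to show that $\cY\subset\cO B$. So let $\gamma:[0,T]\to\cP$ be a flow line of $\omega^{-1}(X)$, $X\in\fl_{-\alpha}$, and suppose $\gamma(0)b_0\in\cO$ for some $b_0\in B$. We must show that $\gamma(T)\in\cO B$.

For $b\in B$, let $A(b)$ be the element of $\fe$ congruent to $\Ad(b^{-1})X$ modulo $\fb$. Consider the maximal solution in $B$ of
\[b^{-1}\dot b=A(b)-\Ad(b^{-1})X,\qquad b(0)=b_0,\]
for $t\in[0,T]$. The curve $c(t)=\gamma(t)b(t)$ satisfies $\omega(\dot c)=A(b(t))\in\fe$. So it stays in $\cO$, and $\Phi(\gamma(t)b(t))=\Phi_0$.

The curve $\ell(t)=\exp(tX)b(t)$ in $L$ satisfies $\ell^{-1}\dot\ell=A(b(t))$. By Lemma \ref{wronski}(1), $\ell(t)\cdot e$ is constant. Hence $b(t)\cdot e=\exp(-tX)b_0\cdot e$ is bounded away from zero. Lemma \ref{wronski}(2), with $C=\gamma([0,T])$, shows that $\chi(b(t))$ is bounded. By \eqref{chi}, $A(b(t))$ is bounded too. Thus $\ell(t)$ stays in a compact subset of $L$, and $b(t)$ stays in a compact subset of the closed subgroup $B$. So the solution exists on all of $[0,T]$, and $\gamma(T)b(T)\in\cO$.
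\end{proof}

\begin{prop}\label{oneorbit}
On each connected component of $\cP$ the subalgebra $\fq(u)$ is constant, and $\Phi$ has values in a single orbit of the connected subgroup of $L$ with this Lie algebra.
\end{prop}

\begin{proof}
Let $\gamma$ be one of the segments from Lemma \ref{chain}, with generator $X$ and initial point $u$. If $X\in\fp$, then $\Phi(\gamma(t))=\exp(-tX)\cdot\Phi(u)$. Let $X\in\fl_{-\alpha}$. In the first alternative of Proposition \ref{dich}, the same formula holds by Lemma \ref{null}(1), and $X\in\fq(u)$. In the second, $\Phi(\gamma(t))\in B\cdot\Phi(u)$. In every case $\Phi(\gamma(t))$ is obtained from $\Phi(u)$ by an element of the connected group with Lie algebra $\fq(u)$. By equivariance, $\fq(\gamma(t))=\fq(u)$.
\end{proof}

Fix a value $\fq$ of $\fq(u)$. If $P$ does not normalize $\fq$, we pass to $\{u:\fq(u)=\fq\}$. This is a reduction to an open subgroup of $P$, and it is preserved by all local automorphisms. So we may assume $\fq(u)=\fq$ on $\cP$. Then
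\[\fq=\{X\in\fl:\kappa(X,\cdot)=0\text{ on }\cP\},\]
and we call $\fq$ the \emph{nullity} of the geometry. Let $Q$ be the closed subgroup generated by $P$ and $\exp\fq$. The distribution $\pi_*\omega^{-1}(\fq)$ is integrable by \eqref{comm}. Its leaves, the \emph{nullity leaves}, carry flat geometries modelled on $Q/P$. The geometry is flat if and only if $\fq=\fl$, and the leaves are points if and only if $\fq=\fp$.

We arrive at the two main results.

\begin{theorem}\label{local}
Let $(\cP\to M,\omega)$ be a locally symmetric regular parabolic geometry of type $(L,P)$ on a connected manifold, and let $\fq$ be its nullity.
\begin{enumerate}
\item There is a locally homogeneous geometry of type $(L,Q)$ such that each point of $M$ has a neighbourhood isomorphic to an open subset of its correspondence space. In particular, the geometry is real analytic in suitable charts, and $\kappa$ vanishes either everywhere or nowhere.
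\item The local automorphisms have an open dense orbit in $M$.
\item If $\fq=\fp$, then the geometry is locally homogeneous. There is then exactly one germ of a symmetry at each point, and it is involutive.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Proposition \ref{oneorbit}, each map $\Phi_r=(\kappa,\dots,D^r\kappa)$ has values in one $Q$-orbit. By Lemma \ref{null}(1), its derivatives in the directions from $\fq$ already span the tangent space of this orbit. So $\Phi_r$ has constant rank. For large $r$ the kernel of its differential at $u$ is $\ff(u)$, whence $\ff(u)+\fq=\fl$. By Proposition \ref{cartan}, $\fg(u)=\ff(u)$. Thus $\fg(u)$ has constant dimension, and $\fg(u)+\fq=\fl$ at every point.

Proposition \ref{twistor} provides local geometries of type $(L,Q)$, and the last equality says that their Killing fields are transitive. Those defined over overlapping open sets are locally isomorphic. As $M$ is connected, all of them are locally isomorphic. A locally homogeneous geometry is locally an extension of a local homogeneous model, cf.\ \cite[1.5.15]{CS}, so it is analytic. The claim on $\kappa$ holds because its values lie in one $Q$-orbit.

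(2) Let $\Delta$ be the nowhere dense set from Lemma \ref{dense}. It is preserved by the symmetries, and each component of $M\setminus\Delta$ lies in one orbit. By (1), every point has a connected neighbourhood $W$ on which the geometry is analytic and the spaces $\fg(u)$ are spanned by the values of finitely many Killing fields. These fields are analytic, so $\Delta\cap W$ is a proper analytic subset of $W$.

Stratify $\Delta\cap W$ by connected analytic submanifolds, see \cite{BM}. Let $\Delta'$ consist of the strata of codimension at least two, together with the points of the hypersurface strata at which $T^{-1}M$ is tangent to the stratum. Since $T^{-1}M$ is bracket generating, the latter points form a proper analytic subset of each such stratum. So $\Delta'$ is closed in $W$ and is a countable union of submanifolds of codimension at least two. Hence $W\setminus\Delta'$ is connected.

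Near a point $z\in(\Delta\cap W)\setminus\Delta'$, the set $\Delta$ is a hypersurface transversal to $T^{-1}M$. A symmetry at $z$ preserves it and acts as $-1$ on $T_zM/T_z\Delta$, so it exchanges the two sides. Therefore $W\setminus\Delta$ lies in one orbit. As $M$ is connected, so does $M\setminus\Delta$.

(3) Local homogeneity follows from (1). We show that $\ff(u)\cap\fp_+=0$. For each $\alpha\in\Sigma$, the second alternative of Proposition \ref{dich} holds on every orbit $\cY$. Since $B$ preserves $\fn$ and $\fn^\alpha$, Lemma \ref{iso} gives $\ff(v)\cap\fn\subset\fn^\alpha$ for all $v\in\cP$. Apply this to $v=ug$ with $g\in L_0$. We see that every $k\in\ff(u)\cap\fp_+$ is orthogonal to all the spaces $\Ad(g)\fl_{-\alpha}$. These span $\fl_{-1}$, so $k\in\fl^2$.

Suppose $\ff(u)\cap\fp_+\ne0$, and choose a non-zero $k$ in it whose leading term $k_j\in\fl_j$ has the least possible degree $j\ge2$. There is $X\in\fl_{-1}$ with $[k_j,X]\ne0$, and there is $A\in\ff(u)\cap(X+\fp)$. By \eqref{fiso}, $[k,A]$ lies in $\ff(u)\cap\fp_+$ and has leading degree $j-1$. This is a contradiction.

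If $\sigma,\sigma'$ are local symmetries at $\pi(u)$, then $\sigma^{-1}\sigma'(u)=u\exp k$ with $k\in\fp_+$. The unipotent element $\exp k$ fixes $\Phi(u)$, so $k\in\ff(u)\cap\fp_+=0$, and the two germs agree. Taking $\sigma'=\sigma^{-1}$ gives involutivity.
\end{proof}

Conversely, take a locally homogeneous geometry of type $(L,Q)$, a point $u$ of its Cartan bundle, and the group $H$ of all $h\in Q$ such that a local automorphism maps $u$ to $uh$. The point $uqP$ of the correspondence space admits a local symmetry if and only if $q^{-1}Hq$ meets $s\exp(\fp_+)$. By Theorem \ref{local}, the regular geometries on open sets of such points give all locally symmetric regular geometries, up to local isomorphism.

\begin{theorem}\label{global}
Let $(\cP\to M,\omega)$ be a symmetric regular parabolic geometry on a connected manifold, and let $G$ be any closed group of automorphisms containing a symmetry at each point.
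\begin{enumerate}
\item The group $G$ has an open dense orbit, and $G^0$ acts transitively on the set of nullity leaves.
\item The group $G$ is transitive on $M$ if and only if each point has a neighbourhood whose points admit symmetries in a fixed compact subset of $G$.
\item Suppose $\fq=\fp$; this holds, in particular, if $\fp$ is maximal and $\kappa$ is non-zero at one point. Then there is exactly one symmetry at each point, and the symmetries form an involutive smooth system. The group generated by them is transitive, and the geometry is an extension of a homogeneous reflexion space.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The proof of Theorem \ref{local}(2) applies to the spaces $\fg(u)$ of the global case and to symmetries from $G$. This gives the open dense orbit. Next, by Lemma \ref{chain}, any two points of $M$ are joined by projections of flow lines with generators in the spaces $\fl_{-\alpha}$. If $\fl_{-\alpha}\subset\fq$, such a curve lies in a nullity leaf. Otherwise it lies in a $G^0$-orbit, by Proposition \ref{dich}. Since $G^0$ permutes the leaves, it acts transitively on them.

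(2) Under the compactness condition, Lemma \ref{baire} with $\cX=\cP$ and Lemma \ref{dense} show that all orbits are open. So there is only one. Conversely, if $G$ is transitive, conjugate one symmetry by the values of a local section of $G\to M$.

(3) By (1), $G^0$ is transitive. By Theorem \ref{local}(3), the symmetry $S_x$ at $x$ is unique and involutive. Uniqueness gives $S_{gx}=gS_xg^{-1}$ for every automorphism $g$. Hence $S$ is smooth and $S_xS_y=S_{S_xy}S_x$. The last sentence of the theorem now follows from \cite[Theorem 2.7]{G}.
\end{proof}

The condition in (2) holds whenever the symmetries can be chosen continuously in $G$. For $L$ with finite centre, Frances and Melnick \cite{FM} showed that the Lie topology on $G$ is the compact-open topology on $M$. So continuity of $(x,y)\mapsto S_xy$ is already enough for homogeneity.

\section{Construction of symmetric geometries which are not locally homogeneous}

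In this section we show that, for simple $\fl$, the nullity is a real obstacle in every type in which there is room for it.

\begin{theorem}\label{sharp}
Let $\fl$ be simple and suppose that $\theta=\Ad(s)$ for some $s\in L_0$. The following are equivalent.
\begin{enumerate}
\item The parabolic subalgebra $\fp$ is maximal.
\item Every locally symmetric regular geometry of type $(L,P)$ is locally homogeneous.
\item Every non-flat symmetric regular geometry of type $(L,P)$ is homogeneous.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\fp$ is maximal, then $\fq=\fp$ or $\fq=\fl$. So (2) and (3) follow from Theorems \ref{local} and \ref{global}. Now let $\Sigma$ contain two distinct roots $\alpha,\beta$. We construct a non-flat symmetric regular geometry which is not locally homogeneous. Since the structure group can be extended afterwards, we may assume that $P$ is generated by $s$ and its identity component.

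Let $\fl=\fr_-\oplus\fr_0\oplus\fr_+$ be the decomposition given by the sign of the coefficient of $\beta$ in a root. Let $R_0$ be generated by $s$ and $\exp\fr_0$, and put $R=R_0\exp(\fr_+)\supset P$. Let $\mu$ be the Maurer--Cartan form of $N_-=\exp(\fr_-)$. Choose $0\ne Z\in\fl_\beta$ and define, on $\cP=N_-\times R$,
\[\omega_{(n,r)}=\Ad(r^{-1})\big(\mu+\langle Z,\mu\rangle Z\big)+r^{-1}dr .\]
This is a Cartan connection of type $(L,R)$ over $N_-$. Hence it is one of type $(L,P)$ over the connected manifold $M=N_-\times R/P$.

\smallskip\noindent\emph{Curvature.} We have $\langle Z,[\fr_-,\fr_-]\rangle=0$. So for $r\in R_0$ and $Z'=\Ad(r^{-1})Z\in\fr_+$,
\[\kappa(n,r)(Y,Y')=\langle Z',Y\rangle[Z',Y']-\langle Z',Y'\rangle[Z',Y],\qquad Y,Y'\in\fr_-,\]
and $\kappa$ vanishes on insertion of elements of $\fr_0\oplus\fr_+$. Since $\fr_+\subset\fp_+$, all components of $\kappa(n,r)$ have degree at least $2$ with respect to $E$. Every point of $\cP$ is of the form $(n,r)p$ with $r\in R_0$ and $p\in P$, so the geometry is regular.

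Let $\beta=\beta_0,\beta_1,\dots,\beta_m=\alpha$ be the path in the restricted Dynkin diagram. Take $Y\in\fl_{-\beta}$ with $\langle Z,Y\rangle\ne0$, such that $Y$ and $Z$ generate a copy of $\mathfrak{sl}(2,\mathbb R)$. A vector $0\ne Y_1\in\fl_{-\beta_1}$ is a highest weight vector of positive weight for this subalgebra. Thus $Y'=[Y,Y_1]$ satisfies $[Z,Y']\ne0$, while $\langle Z,Y'\rangle=0$. Hence $\kappa\ne0$.

\smallskip\noindent\emph{Symmetries.} The left translations of $N_-$ are automorphisms. So is the map $(n,r)\mapsto(gng^{-1},gr)$ for each $g\in R_0$ with $\Ad(g)Z=\pm Z$. By the Bruhat decomposition of the identity component of $R_0$, every point of $R/P$ has the form $\bar n wP$. Here $w\in R_0$ normalizes $\fa$, and $\bar n$ lies in the group generated by the negative root spaces of $\fr_0$. As $\beta$ is simple, $\bar n$ fixes $Z$. The element $wsw^{-1}$ acts on each root space by a sign. So $g=\bar nwsw^{-1}\bar n^{-1}$ defines an automorphism. It maps $(1,\bar nw)$ to $(1,\bar nw)s$, so it is a symmetry. Using translations, we get a symmetry at every point.

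\smallskip\noindent\emph{Inhomogeneity.} The lowest degree of a non-zero component of $\kappa(u)$ depends only on $\pi(u)$, and local automorphisms preserve it. For $w\in R_0$ normalizing $\fa$, the tensor $\kappa(1,w)$ has $\fa$-weight $2w^{-1}\beta$, so this degree is $2(w^{-1}\beta)(E)$. For $w=1$ it equals $2$. Reflecting $\beta$ successively in $\beta_1,\dots,\beta_m$, we get a root $w^{-1}\beta$ with positive coefficients at both $\beta$ and $\alpha$. For this $w$ the degree is at least $4$. So the geometry is not locally homogeneous.
\end{proof}

These examples are deformations of flat connections, and we make no claim that they are normal. We do not classify the types for which normal examples exist, but the next section provides one.

\section{A normal example of dimension $4$}

Let $L=PO(3,2)$, let $Q$ be the stabilizer of a null line, and let $P\subset Q$ be the stabilizer of a full null flag. A conformal Lorentzian $3$-manifold $N$ carries a normal Cartan connection of type $(L,Q)$. Its curvature has values in the nilradical of $\fq$ and is given by the Cotton tensor \cite[1.6]{CS}. The correspondence space $M$ is the circle bundle of null lines $n\subset TN$. It is normal by \cite{C}. It is regular because the nilradical of $\fq$ lies in $\fp_+$. The plane $T^{-1}_nM$ is the preimage of $n$ under the projection to $N$.

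\begin{theorem}
Let $N=\mathbb R^3$ carry the metric
\[g=2\,dx\,dy+\eta^2,\qquad \eta=dz+\tfrac12(x\,dy-y\,dx).\]
Then the regular normal parabolic geometry on the bundle $M$ of null lines is symmetric, but it is not locally homogeneous.
\end{theorem}

\begin{proof}
The translations of the Heisenberg group act transitively on $N$ by isometries. So it suffices to find symmetries over the origin. Write points and vectors as $(a,t)$ with $a\in\mathbb R^{1,1}$. For each $A\in O(1,1)$, the map $(a,t)\mapsto(Aa,\det(A)\,t)$ is an isometry.

Let $n$ be spanned by $(a,t)$. If $t=0$, take $A=-\id$. If $t\ne0$, then $a$ is timelike, and we take the reflection with $Aa=-a$. In both cases we get an involutive isometry acting as $-1$ on $n$ and as $1$ on $n^\perp/n$. The vertical tangent space of $M$ at $n$ is $\operatorname{Hom}(n,n^\perp/n)$, and the quotient of $T^{-1}_nM$ by it is $n$. The involution acts as $-1$ on both, so it is a symmetry at $n$.

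Put $F=d\eta=dx\wedge dy$. The Levi-Civita connection of $g$ satisfies $\nabla\eta=\frac12F$, and $\operatorname{Ric}=\frac12g-\eta^2$. So the Schouten tensor differs from $-\eta^2$ by a constant multiple of $g$, and the Cotton tensor is
\[C(X,Y,W)=-F(X,Y)\eta(W)-\tfrac12\eta(Y)F(X,W)+\tfrac12\eta(X)F(Y,W).\]
For $0\ne X\in n$ and $Y\in n^\perp\setminus n$ we get
\[C(X,Y,X)=-\tfrac32\,\eta(X)F(X,Y).\]
This vanishes if $t=0$. If $t\ne0$, we may take $Y=(a',0)$ with $0\ne a'\perp a$, and the value is non-zero.

A local automorphism of the geometry on $M$ preserves the conformal Cartan connection, so it comes from a local conformal map of $N$. Such a map preserves the Cotton tensor. Hence no local automorphism takes a null line with $t=0$ to one with $t\ne0$.
\end{proof}

Here the nullity leaves are the circles of null lines. The open dense orbit of Theorem \ref{global} is the complement of the two hypersurfaces on which $\eta$ vanishes on $n$.

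\end{document}
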